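\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}

\title{Reconfiguration of Basis Pairs in Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A symmetric exchange swaps two elements between two bases of a matroid so that both sets remain bases.
White conjectured in 1980 that symmetric exchanges connect any two pairs of bases with the same multiset union, and Larson (2026) found a counterexample of rank nine.
In this paper, we show that deciding whether two pairs are connected is PSPACE-complete, even for binary matroids.
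We also construct binary matroids of rank $r$ in which two pairs are connected, but only by sequences of length $2^{\Omega(r)}$.
On the positive side, we prove a polynomial version of Gabow's conjecture for matroids given by integer matrices:
if the entries have absolute value at most $\Delta$, then any pair $(B_1,B_2)$ can be transformed into $(B_2,B_1)$ by $O(r^2\log (r\Delta))$ symmetric exchanges.
\end{abstract}

\section{Introduction}

\subsection{Symmetric Exchanges of Matroid Bases}

Let $(B_1,B_2)$ be an ordered pair of bases of a matroid $M$ of rank $r$.
If $e\in B_1\setminus B_2$ and $f\in B_2\setminus B_1$ are such that $B_1-e+f$ and $B_2-f+e$ are bases, then passing to this new pair is called a \emph{symmetric exchange}.
The operation preserves the multiset union of the two bases, and two pairs with the same multiset union are called \emph{compatible}.
The \emph{exchange distance} of two compatible pairs is the minimum number of symmetric exchanges that turn one into the other, or $\infty$ if this is impossible.
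The study of this distance has been guided by three conjectures.
\begin{itemize}
\item White~\cite{White} conjectured that the exchange distance of compatible pairs is finite.
\item Hamidoune (see~\cite{CM}) conjectured that it is at most $r$.
\item Gabow's conjecture~\cite{Gabow} states that the exchange distance of $(B_1,B_2)$ and $(B_2,B_1)$ is at most $r$.
\end{itemize}

After deleting and contracting elements, one may assume that $B_1$ and $B_2$ partition the ground set.
Then $B_1$ is a common basis of $M$ and its dual $M^*$, so these are questions about reconfiguring common bases of two matroids by one exchange at a time.
Kobayashi, Mahara, and Schwarcz~\cite{KMS} studied this general problem, called {\sc Matroid Intersection Reconfiguration}.
They proved that reconfiguration is always possible for unions of $k$ arborescences, and that the problem needs exponentially many oracle queries for two arbitrary matroids.
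They pointed to the pair $(M,M^*)$ as an open case, with regard to both reachability and length.

Larson~\cite{Larson} recently disproved White's conjecture with a binary matroid of rank nine, in which a simple count separates two compatible pairs.
This leaves open whether the conjectures can be repaired.
Can the connected pairs be recognized efficiently, for instance by further invariants of this kind?
Are connected pairs always joined by a short sequence?

\subsection{Our Results}

We show that the answer to both questions is negative, the first under a standard complexity assumption.
Consider the following problem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\sc Basis Pair Reconfiguration}\\
\textbf{Input:} A matroid $M$ and two compatible pairs of bases of $M$.\\
\textbf{Question:} Is the exchange distance of the two pairs finite?}}
\medskip

\begin{theorem}\label{thm:main}
{\sc Basis Pair Reconfiguration} is PSPACE-complete for matroids given by a matrix over $\F_2$.
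\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither the connected pairs nor the disconnected pairs have certificates that can be checked in polynomial time.
The theorem also shows that {\sc Matroid Intersection Reconfiguration} is PSPACE-complete for explicitly represented matroids, even when each is the dual of the other.

Our second result is unconditional. It shows that Hamidoune's bound fails by an exponential margin among the pairs that are connected.

\begin{theorem}\label{thm:lower}
For every positive integer $n$, there is a binary matroid of rank $O(n)$ with two compatible pairs of bases whose exchange distance is finite and at least $2^n$.
\end{theorem}

A finite exchange distance is less than $4^r$, since at most $4^r$ pairs are compatible with a given one.
Hence Theorem~\ref{thm:lower} is best possible up to the constant in the exponent.

In view of this, knowing that a sequence exists says little about its length.
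Our third result gives a polynomial bound for the pairs in Gabow's conjecture, in characteristic zero.
For a complex matrix $A$ with $r$ rows and rank $r$, let $\kappa(A)$ be the ratio of the largest to the smallest absolute value of a nonzero $r\times r$ minor.

\begin{theorem}\label{thm:upper}
Let $B_1$ and $B_2$ be bases of the matroid represented by a complex matrix $A$ of full row rank, and let $s=|B_1\setminus B_2|$.
Then the exchange distance of $(B_1,B_2)$ and $(B_2,B_1)$ is at most
\[
3s(s+1)+8s\ln\kappa(A).
\]
\end{theorem}

If $A$ has integer entries of absolute value at most $\Delta$, then Hadamard's inequality gives $\kappa(A)\le r^{r/2}\Delta^r$, and the bound is $O(r^2\log(r\Delta))$.
In particular, the bound is polynomial in the encoding length of any rational matrix.
Theorem~\ref{thm:upper} does not settle Gabow's conjecture, which asks for $s$ exchanges.

\subsection{Related Work}

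White's conjecture for pairs was proved for graphic matroids by Farber, Richter, and Shank~\cite{FRS}.
B\'erczi, M\'atrav\"olgyi, and Schwarcz~\cite{BMS} extended this to regular matroids, with $O(r^2)$ exchanges.
Theorems~\ref{thm:main} and~\ref{thm:lower} show that the situation changes completely between regular and binary matroids.
Further positive results are known for strongly base orderable matroids~\cite{LM} and split matroids~\cite{BS}.
Hanaka et al.~\cite{Hanaka} gave a polynomial-time reachability algorithm for a different move, in which an element of a basis is replaced by an unused element.

The work closest to Theorems~\ref{thm:main} and~\ref{thm:lower} is that of Larson~\cite{Larson}.
His matroid consists of three blocks of six elements, and the gadget that we call a switch is exactly one of these blocks.
Our contribution is to identify what a single block does and to use it to simulate other reconfiguration problems.
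Ercan~\cite{Ercan} showed that nine is the smallest rank of a counterexample for pairs, and that compatible sequences of three or more bases of Larson's matroid are always connected.

The work closest to Theorem~\ref{thm:upper} is that of Oki and Schwarcz~\cite{OS}.
Using Grassmann--Pl\"ucker identities, they showed that in characteristic zero the multiple exchange property can be realized by a sequence of symmetric exchanges.
In particular, the finiteness of the distance in Theorem~\ref{thm:upper} is due to them.
To our knowledge, no polynomial bound was known for the matroids of general rational matrices.

\subsection{Overview}

The difficulty in a hardness proof is that no element can be held in place.
Every element of $B_1\setminus B_2$ takes part in some symmetric exchange, so we cannot store information in the side on which an element lies.

We store it instead in the way a group of six elements, a \emph{switch}, is divided between the two bases.
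Each division makes the switch either \emph{open} or \emph{closed}.
We join many switches by two binary matrices $P$ and $Q$.
A dimension count shows that the open switches always satisfy Hall's condition in $P$ and the closed ones satisfy it in $Q$; see Lemma~\ref{lem:sound}.
An exchange touches at most two switches, so the set of open switches moves by single exchanges, like a common basis of two unrelated matroids.
We then choose $P$ and $Q$ to encode a Boolean formula.

For Theorem~\ref{thm:upper}, we attach to each partition into two bases the signed product of the two determinants.
This function lies in the kernel of an operator with a spectral gap.
If $(B_1,B_2)$ were far from $(B_2,B_1)$, then a slowly decaying cutoff of the function would violate the gap.

Section~\ref{sec:pre} fixes notation.
Theorems~\ref{thm:main}, \ref{thm:lower}, and~\ref{thm:upper} are proved in Sections~\ref{sec:main}, \ref{sec:lower}, and~\ref{sec:upper}, respectively.
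Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:pre}

We refer to~\cite{Oxley} for matroid terminology.
Let $M$ be a matroid of rank $r$ on a ground set $E$ of size $2r$.
A set $S\subseteq E$ is \emph{feasible} if both $S$ and $E\setminus S$ are bases.
Two sets $S$ and $S'$ are \emph{adjacent} if $|S\setminus S'|=|S'\setminus S|=1$.
A \emph{reconfiguration sequence} is a sequence of feasible sets in which consecutive sets are adjacent, and its \emph{length} is its number of steps.
We write $\dist_M(S,S')$ for the minimum length of such a sequence from $S$ to $S'$.
This is the exchange distance of $(S,E\setminus S)$ and $(S',E\setminus S')$.

For a matrix $P$ and a set $T$ of columns, $P[T]$ is the submatrix formed by these columns.
The \emph{support graph} of a matrix is the bipartite graph on its rows and columns whose edges are the nonzero entries.
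The support graph of a nonsingular matrix has a perfect matching.
Conversely, a matrix whose support graph has exactly one perfect matching is nonsingular.

Let $\alpha$ and $\beta$ be satisfying assignments of a Boolean formula $\varphi$.
We write $\dist_\varphi(\alpha,\beta)$ for the minimum number of single-variable flips that turn $\alpha$ into $\beta$ through satisfying assignments, or $\infty$ if there is no such sequence.

\begin{theorem}[Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{GKMP}]\label{thm:GKMP}
Given a 3-CNF formula $\varphi$ and satisfying assignments $\alpha$ and $\beta$, it is PSPACE-complete to decide whether $\dist_\varphi(\alpha,\beta)<\infty$.
\end{theorem}

We call a formula \emph{normalized} if every clause consists of three literals on distinct variables.
A satisfiable 3-CNF formula can be normalized with a linear increase in size.
Delete tautological clauses and repeated literals, and repeatedly replace a short clause $C$ by $C\vee z$ and $C\vee\neg z$, where $z$ is a new variable.
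The new variables are unconstrained, so distances are unchanged if we set them to $0$ in $\alpha$ and $\beta$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Both Theorem~\ref{thm:main} and Theorem~\ref{thm:lower} will follow from the next proposition.

\begin{proposition}\label{prop:reduction}
Let $\varphi$ be a normalized formula with $n$ variables and $m$ clauses, and let $\alpha$ and $\beta$ be satisfying assignments.
In polynomial time, one can construct a matrix over $\F_2$ that represents a matroid $M$ of rank $r=8n+36m$ on $2r$ elements, and feasible sets $S_\alpha$ and $S_\beta$, such that
\begin{enumerate}
\item[(i)] $\dist_M(S_\alpha,S_\beta)\ge\dist_\varphi(\alpha,\beta)$, and
\item[(ii)] if $\dist_\varphi(\alpha,\beta)$ is finite, then so is $\dist_M(S_\alpha,S_\beta)$.
\end{enumerate}
\end{proposition}

In Section~\ref{sec:switch}, we build a matroid from two arbitrary binary matrices.
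In Section~\ref{sec:open}, we describe its reconfiguration sequences in terms of these matrices.
The matrices for $\varphi$ are chosen in Section~\ref{sec:formula}, and the proof is completed in Section~\ref{sec:together}.

\subsection{Switches}\label{sec:switch}

Let $P\in\F_2^{R\times I}$ and $Q\in\F_2^{R'\times I}$ be matrices with a common column set $I$, where $|R|+|R'|=|I|$.
Let $V$ be the vector space over $\F_2$ with basis $\{u_i,v_i,x_i,y_i\mid i\in I\}$, and let $W$ be the subspace spanned by all the vectors $u_i$ and $v_i$.
The matroid $M(P,Q)$ is represented by the following family $E$ of vectors in $V$.
\begin{itemize}
\item For each $i\in I$, the \emph{switch} $G_i$, which consists of the six vectors
\begin{align*}
a_{i1}&=x_i, & a_{i2}&=y_i, & a_{i3}&=x_i+y_i+v_i,\\
b_{i1}&=a_{i1}+u_i, & b_{i2}&=a_{i2}+u_i, & b_{i3}&=a_{i3}+u_i.
\end{align*}
\item For each $i\in I$, the vector $v_i$.
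\item For each $\rho\in R$, the vector $p_\rho=\sum_{i\in I}P_{\rho i}u_i$.
\item For each $\rho\in R'$, the vector $q_\rho=\sum_{i\in I}Q_{\rho i}v_i$.
\end{itemize}
The family spans $V$, and $|E|=8|I|=2\dim V$.
We call the sets $\{a_{ij},b_{ij}\}$ for $j=1,2,3$ the \emph{legs} of $G_i$.

Call a set $S\subseteq E$ \emph{proper} if both $S$ and $E\setminus S$ meet at least two legs of every switch.
Only the vectors of $G_i$ involve $x_i$ and $y_i$, and the three legs project onto $x_i$, $y_i$, and $x_i+y_i$ in these two coordinates.
Hence every feasible set is proper.

A proper set $S$ contains at most one leg of $G_i$ and is disjoint from at most one.
This leaves four cases.
We define the \emph{reduced family} $\widehat S$, a multiset of vectors in $W$, by keeping the members of $S$ outside the switches and replacing each $S\cap G_i$ as follows.
\begin{center}
\begin{tabular}{cccl}
case & legs contained in $S$ & legs disjoint from $S$ & replacement of $S\cap G_i$\\ \hline
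(a) & 1 & 1 & $u_i$\\
(b) & 1 & 0 & $v_i$ and $u_i+v_i$\\
(c) & 0 & 1 & nothing\\
(d) & 0 & 0 & the sum of its three vectors
\end{tabular}
\end{center}
The sum in case (d) is $v_i$ or $u_i+v_i$.
We say that $i$ is \emph{closed} in case (a) and \emph{open} otherwise, and we write $\tau(S)$ for the set of open indices.
Note that $\tau(S)=\tau(E\setminus S)$.

\begin{lemma}\label{lem:reduce}
A proper set $S$ is a basis of $V$ if and only if $\widehat S$ is a basis of $W$.
\end{lemma}

\begin{proof}
For each $i$, elementary column operations turn $S\cap G_i$ into its replacement together with two vectors from different legs.
In case (a), add one vector of the contained leg to the other.
In case (b), add the two vectors outside the contained leg to each vector of that leg.
In case (c), nothing needs to be done.
In case (d), add two of the vectors to the third.
The two remaining vectors of each switch, taken over all $i$, form a basis of $V/W$, and the claim follows.
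\end{proof}

The next lemma is where characteristic two is essential.

\begin{lemma}\label{lem:switch}
Let $S$ be proper.
The replacements of $S\cap G_i$ and $G_i\setminus S$ together consist of two copies of $u_i$ if $i$ is closed, and of $v_i$ and $u_i+v_i$ if $i$ is open.
\end{lemma}

\begin{proof}
Taking complements preserves cases (a) and (d) and interchanges (b) and (c).
Only case (d) needs an argument.
The six vectors of $G_i$ add up to $3u_i=u_i\neq 0$, so the sums of $S\cap G_i$ and $G_i\setminus S$ differ.
Hence one of them is $v_i$ and the other is $u_i+v_i$.
\end{proof}

\subsection{The Set of Open Switches}\label{sec:open}

Call $T\subseteq I$ \emph{admissible} if the support graphs of $P[T]$ and $Q[I\setminus T]$ both have perfect matchings.
Call it \emph{nonsingular} if these two matrices are nonsingular.

\begin{lemma}\label{lem:sound}
If $S$ is feasible, then $\tau(S)$ is admissible.
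If $S$ and $S'$ are adjacent feasible sets, then $\tau(S)$ and $\tau(S')$ are equal or adjacent.
\end{lemma}

\begin{proof}
Let $T=\tau(S)$, and let $F$ be the multiset union of the reduced families of $S$ and $E\setminus S$.
By Lemma~\ref{lem:switch}, $F$ consists of all the vectors $p_\rho$ and $q_\rho$, together with
\[
u_i,\ u_i,\ v_i\quad\text{for } i\in I\setminus T,
\qquad\qquad
u_i+v_i,\ v_i,\ v_i\quad\text{for } i\in T.
\]
By Lemma~\ref{lem:reduce}, $F$ is the union of two bases of $W$.
Therefore a subspace of dimension $d$ contains at most $2d$ members of $F$.

Let $R_0\subseteq R$, and let $N$ be the set of neighbors of $R_0$ in the support graph of $P[T]$.
Consider the subspace spanned by the vectors $u_i$ for $i\in I\setminus T$ and the vectors $u_i,v_i$ for $i\in N$.
It has dimension $|I\setminus T|+2|N|$, and it contains $p_\rho$ for every $\rho\in R_0$.
Counting members of $F$ in it gives
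\[
2|I\setminus T|+3|N|+|R_0|\le 2\bigl(|I\setminus T|+2|N|\bigr),
\]
that is, $|R_0|\le|N|$.

Next let $R'_0\subseteq R'$, and let $N'$ be the set of neighbors of $R'_0$ in the support graph of $Q[I\setminus T]$.
The subspace spanned by the vectors $v_i$ for $i\in T\cup N'$ contains $q_\rho$ for every $\rho\in R'_0$.
Hence
\[
2|T|+|N'|+|R'_0|\le 2\bigl(|T|+|N'|\bigr),
\]
that is, $|R'_0|\le|N'|$.

By Hall's theorem, $R$ can be matched into $T$ and $R'$ into $I\setminus T$.
Both matchings are perfect because $|R|+|R'|=|I|$.
Thus $T$ is admissible, and $|T|=|R|$.

Whether $i$ is open depends only on $S\cap G_i$, and adjacent sets differ in at most two switches.
So $\tau(S)$ and $\tau(S')$ have a symmetric difference of size at most two.
Since they have the same size, they are equal or adjacent.
\end{proof}

For the converse direction, define
\[
S(T)=\{a_{i1},b_{i1},a_{i2}\mid i\in I\}\cup\{a_{i3}\mid i\in T\}\cup\{q_\rho\mid\rho\in R'\}
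\]
for $T\subseteq I$.
This set is proper.
It is in case (b) for $i\in T$ and in case (a) for $i\notin T$, so $\tau(S(T))=T$.

\begin{lemma}\label{lem:complete}
If $T$ is nonsingular, then $S(T)$ is feasible.
If $T$ and $T'$ are adjacent, then so are $S(T)$ and $S(T')$.
\end{lemma}

\begin{proof}
In the reduced family of $S(T)$, the switches contribute a basis of the span of $\{u_i\mid i\in I\}\cup\{v_i\mid i\in T\}$.
The other members are the vectors $q_\rho$, which are the rows of $Q[I\setminus T]$ modulo this span.

The reduced family of $E\setminus S(T)$ consists of $\{u_i\mid i\in I\setminus T\}\cup\{v_i\mid i\in I\}$ and the vectors $p_\rho$.
Modulo the span of the former, the latter are the rows of $P[T]$.

Hence both reduced families are bases of $W$, and $S(T)$ is feasible by Lemma~\ref{lem:reduce}.
For the second claim, note that $S(T-i+j)=S(T)-a_{i3}+a_{j3}$.
\end{proof}

\begin{example}
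Let $I=\{1,2,3,4\}$ and
\[
P=\begin{pmatrix}1&1&0&0\\0&0&1&1\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0&1&0\\0&1&0&1\end{pmatrix}.
\]
The admissible sets are $\{1,4\}$ and $\{2,3\}$, which correspond to the two perfect matchings of a 4-cycle.
Both are nonsingular, and they are not adjacent.
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $M(P,Q)$ is a counterexample to White's conjecture.
\end{example}

\subsection{Encoding a Formula}\label{sec:formula}

Let $\varphi$ be as in Proposition~\ref{prop:reduction}.
An \emph{occurrence} is a clause together with one of its literals, and $O$ denotes the set of the $3m$ occurrences.
As in constraint logic~\cite{HD}, a state will record which occurrences are currently used to satisfy the clauses.

The set $I$ has two indices $z^0,z^1$ for each variable $z$ and three indices $o^0,o^1,o^*$ for each $o\in O$.
For an assignment $\gamma$ and a set $U\subseteq O$, let
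\[
T(\gamma,U)=\{z^{\gamma(z)}\mid z\text{ is a variable}\}\cup\{o^1\mid o\in U\}\cup\{o^0\mid o\in O\setminus U\}\cup\{o^*\mid o\in O\}.
\]
The pair $(\gamma,U)$ is \emph{valid} if every occurrence in $U$ is true under $\gamma$ and every clause has an occurrence in $U$.
In this case $\gamma$ satisfies $\varphi$.

In the matrix $Q$, the columns $o^*$ are zero, and the other columns form a block diagonal matrix.
Each variable $z$ has the block $(1\ \ 1)$ on the columns $z^0,z^1$.
Each clause, with occurrences $o_1,o_2,o_3$, has the block
\begin{equation}\label{eq:clause}
\bordermatrix{
&o_1^0&o_2^0&o_3^0&o_1^1&o_2^1&o_3^1\cr
&1&1&1&0&0&0\cr
&0&1&1&1&0&1\cr
&0&0&1&0&1&1}.
\end{equation}

The matrix $P$ is block diagonal with one block for each variable $z$, which we specify by its support graph.
The block has a row $\rho(z)$, and two rows $\rho(o)$ and $\sigma(o)$ for each occurrence $o$ of $z$ or $\neg z$.
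Let $o_1,\dots,o_d$ be the occurrences of the literal $z$, and let $\bar o_1,\dots,\bar o_e$ be those of $\neg z$.
Start with the path $L_z$ that visits
\[
z^0,\ \rho(o_1),\ o_1^*,\ \dots,\ \rho(o_d),\ o_d^*,\ \rho(z),\ \bar o_e^{\,*},\ \rho(\bar o_e),\ \dots,\ \bar o_1^{\,*},\ \rho(\bar o_1),\ z^1
\]
in this order.
Then add the edges $\sigma(o)o^0$, $\sigma(o)o^*$, and $\rho(o)o^1$ for each of these occurrences $o$.

The matrices $P$ and $Q$ have $n+6m$ and $n+3m$ rows, respectively.
These numbers add up to $|I|=2n+9m$, as required.

\begin{lemma}\label{lem:valid}
If $(\gamma,U)$ is valid, then $T(\gamma,U)$ is nonsingular.
Otherwise, $T(\gamma,U)$ is not admissible.
\end{lemma}

\begin{proof}
Let $T=T(\gamma,U)$, and first consider $Q[I\setminus T]$.
Each variable contributes the block $(1)$.
From the block~\eqref{eq:clause}, we keep the column $o_j^0$ if $o_j\in U$ and the column $o_j^1$ otherwise.
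If the clause has no occurrence in $U$, then the first row becomes zero, and $T$ is not admissible.
In the other cases, the block is nonsingular:
\begin{itemize}
\item If one occurrence is in $U$, this holds because the last three columns of~\eqref{eq:clause} are distinct and nonzero.
\item If two occurrences $o_i,o_j$ are in $U$ and $o_k$ is not, it holds because the sum of the columns $o_i^0$ and $o_j^0$ is nonzero and differs from the column $o_k^1$.
\item If all three are in $U$, the block is unitriangular.
\end{itemize}

Next consider the block of a variable $z$ in $P[T]$.
If $o\notin U$, then the column $o^0$ has only one neighbor, so a perfect matching must contain $\sigma(o)o^0$.
If $o\in U$, then the row $\sigma(o)$ and the column $o^1$ each have only one neighbor, so it must contain $\sigma(o)o^*$ and $\rho(o)o^1$.
After these forced edges and their ends are removed, what remains is the path $L_z-z^{1-\gamma(z)}$ without the vertices $\rho(o)$ and $o^*$ for $o\in U$.
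Hence the perfect matchings of the block correspond to the perfect matchings of this path that contain the edge $\rho(o)o^*$ for every occurrence $o\in U$ of the variable.

The path $L_z-z^{1-\gamma(z)}$ has a unique perfect matching.
If $\gamma(z)=0$, it contains all the edges $\rho(\bar o_j)\bar o_j^{\,*}$ and none of the edges $\rho(o_j)o_j^*$.
If $\gamma(z)=1$, the reverse holds.
So it contains $\rho(o)o^*$ exactly when $o$ is true under $\gamma$.
It follows that the support graph of $P[T]$ has exactly one perfect matching if all occurrences in $U$ are true, and none otherwise.
\end{proof}

There may be admissible sets that are not of the form $T(\gamma,U)$.
The next lemma shows that they cannot be reached.

\begin{lemma}\label{lem:closed}
Let $(\gamma,U)$ be valid, and let $T'$ be an admissible set adjacent to $T(\gamma,U)$.
Then $T'=T(\gamma',U')$ for a valid pair $(\gamma',U')$ such that $\gamma$ and $\gamma'$ differ in at most one variable.
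\end{lemma}

\begin{proof}
Write $T'=T(\gamma,U)-i+j$.
Every admissible set contains all the indices $o^*$, since these columns of $Q$ are zero.
Thus neither $i$ nor $j$ is such an index.
All admissible sets have the same number of columns in a given block of $P$, and likewise in a given block of $Q$.
Hence $i$ and $j$ lie in the same block of $P$ and in the same block of $Q$.

A variable occurs at most once in a clause, so $\{i,j\}=\{z^0,z^1\}$ for a variable $z$, or $\{i,j\}=\{o^0,o^1\}$ for an occurrence $o$.
Therefore $T'=T(\gamma',U')$, where either one variable is flipped or one occurrence enters or leaves $U$.
This pair is valid by Lemma~\ref{lem:valid}.
\end{proof}

\subsection{Putting Them Together}\label{sec:together}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $M=M(P,Q)$, which has rank $4|I|=8n+36m$.
For a satisfying assignment $\gamma$, let $U_\gamma$ be the set of all occurrences that are true under $\gamma$, and let $S_\gamma=S(T(\gamma,U_\gamma))$.
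This set is feasible by Lemmas~\ref{lem:valid} and~\ref{lem:complete}.
The construction takes polynomial time.

To prove (i), take a reconfiguration sequence of length $\ell$ from $S_\alpha$ to $S_\beta$ and apply $\tau$ to it.
By Lemma~\ref{lem:sound}, we obtain a sequence of admissible sets from $T(\alpha,U_\alpha)$ to $T(\beta,U_\beta)$ in which consecutive sets are equal or adjacent.
By Lemma~\ref{lem:closed} and induction, all these sets come from valid pairs, and each step flips at most one variable.
Hence $\dist_\varphi(\alpha,\beta)\le\ell$.

To prove (ii), we may assume that $\alpha$ and $\beta$ differ in a single variable $z$.
No clause contains both $z$ and $\neg z$, so every clause has an occurrence in $U_\alpha\cap U_\beta$.
Starting from $(\alpha,U_\alpha)$, remove the occurrences in $U_\alpha\setminus U_\beta$ one at a time, flip $z$, and add the occurrences in $U_\beta\setminus U_\alpha$ one at a time.
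All pairs on the way are valid, and consecutive pairs give adjacent subsets of $I$.
By Lemmas~\ref{lem:valid} and~\ref{lem:complete}, the map $T\mapsto S(T)$ turns these subsets into a reconfiguration sequence from $S_\alpha$ to $S_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A sequence of exchanges can be guessed and verified one step at a time in polynomial space.
Hence the problem is in PSPACE by Savitch's theorem~\cite{Savitch}.
Hardness follows from Theorem~\ref{thm:GKMP} and Proposition~\ref{prop:reduction}.
\end{proof}

Since $\tau(S)=\tau(E\setminus S)$, the proof of Proposition~\ref{prop:reduction} is unaffected if the two bases may also be interchanged at any time.
Thus Theorems~\ref{thm:main} and~\ref{thm:lower} hold for unordered pairs as well.

\section{Lower Bound on the Sequence Length}\label{sec:lower}

By Proposition~\ref{prop:reduction}, it suffices to find formulas of linear size with exponentially large finite distances.
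We use a recursive doubling construction, similar in spirit to the long paths in~\cite{GKMP}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The formula $\varphi_n$ has variables $z_{i,j}$ for $1\le i\le n$ and $1\le j\le4$.
For all $i$ and all $j\le3$, it contains the clause $z_{i,j}\vee\neg z_{i,j+1}$.
An assignment that satisfies these clauses is determined by the counters $\pi_i=\sum_j z_{i,j}\in\{0,\dots,4\}$, and a flip changes one counter by one.
For $i\ge2$, we add the clauses
\[
z_{i,1}\vee\neg z_{i-1,1},\qquad
\neg z_{i,4}\vee\neg z_{i-1,1},\qquad
\neg z_{i,2}\vee z_{i,3}\vee z_{i-1,4}.
\]
They require $\pi_{i-1}=0$ if $\pi_i\in\{0,4\}$, and $\pi_{i-1}=4$ if $\pi_i=2$.
They impose no condition if $\pi_i$ is odd.
Let $\alpha_n$ be the assignment in which all counters are $0$, and let $\beta_n$ be the one in which $\pi_n=4$ and the other counters are $0$.
Both satisfy $\varphi_n$.

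We show by induction that $\dist_{\varphi_n}(\alpha_n,\beta_n)$ is finite.
This is clear for $n=1$.
For $n\ge2$, raise $\pi_n$ to $1$ and apply the sequence for $\varphi_{n-1}$.
Now $\pi_{n-1}=4$, so we can raise $\pi_n$ to $3$.
Apply the sequence for $\varphi_{n-1}$ backwards, and raise $\pi_n$ to $4$.

For the lower bound, we claim that any sequence that takes $\pi_i$ from $0$ to $4$, or from $4$ to $0$, has length at least $2^i$.
This is clear for $i=1$.
For $i\ge2$, the sequence passes through an assignment with $\pi_i=2$.
We have $\pi_{i-1}=4$ there and $\pi_{i-1}=0$ at both ends, so the induction hypothesis applies to both parts of the sequence.
This proves the claim, and hence $\dist_{\varphi_n}(\alpha_n,\beta_n)\ge2^n$.

After normalization, $\varphi_n$ has $O(n)$ variables and clauses.
The theorem now follows from Proposition~\ref{prop:reduction}.
\end{proof}

\section{Upper Bound for Reversing a Pair}\label{sec:upper}

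In this section, we prove Theorem~\ref{thm:upper}.
We may assume that $s\ge1$.
Let $B_0=B_1\cap B_2$, and let $E$ be the symmetric difference of $B_1$ and $B_2$, so that $|E|=2s$.
Let $M$ be the matroid obtained by contracting $B_0$ and restricting to $E$, and let $S_0=B_1\setminus B_2$.
Our task is to bound $\dist_M(S_0,E\setminus S_0)$.

For a complex function $f$ on the $s$-element subsets of $E$, define a function $Df$ on the $(s-1)$-element subsets by
\[
(Df)(Z)=\sum_{e\in E\setminus Z}f(Z+e).
\]
We use the standard Hermitian inner product and its norm $\|\cdot\|$.

Fix an ordering of $B_0$ and an ordering of $E$.
For $e_1,\dots,e_s\in E$, let $[e_1,\dots,e_s]$ be the determinant formed by the columns of $A$ in $B_0$ followed by the columns $e_1,\dots,e_s$.
For an $s$-element set $S\subseteq E$, list $E$ as $e_1,\dots,e_{2s}$ with $S=\{e_1,\dots,e_s\}$, and put
\[
w(S)=\operatorname{sgn}(e_1,\dots,e_{2s})\,[e_1,\dots,e_s]\,[e_{s+1},\dots,e_{2s}],
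\]
where the sign is taken relative to the fixed ordering.
This value does not depend on the chosen list, and it is nonzero exactly when $S$ is feasible.
The following lemma is the classical Grassmann--Pl\"ucker identity.

\begin{lemma}\label{lem:GP}
We have $Dw=0$.
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\dots,z_{s-1}\}$ and $E\setminus Z=\{e_0,\dots,e_s\}$.
Up to an overall sign,
\[
(Dw)(Z)=\sum_{j=0}^{s}(-1)^j\,[z_1,\dots,z_{s-1},e_j]\,[e_0,\dots,e_{j-1},e_{j+1},\dots,e_s].
\]
The right-hand side is an alternating multilinear function of the $s+1$ columns $e_0,\dots,e_s$, taken modulo the span of $B_0$.
This quotient space has dimension $s$, so the function is zero.
\end{proof}

The next lemma shows that a function whose support contains no two complementary sets is far from satisfying this identity.
Its proof uses two standard properties of $D$, which we verify for completeness.

\begin{lemma}\label{lem:gap}
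If $f(S)f(E\setminus S)=0$ for every $s$-element set $S$, then $\|Df\|\ge\|f\|$.
\end{lemma}

\begin{proof}
Define $Cf$ by $(Cf)(S)=(-1)^sf(E\setminus S)$.
The operator $C$ is unitary and self-adjoint.
We first show that $Ch=h$ for every $h\in\ker D$.
For any $J\subseteq E$ with $|J|<s$,
\[
(s-|J|)\sum_{S'\supseteq J}h(S')=\sum_{Z\supseteq J}(Dh)(Z)=0.
\]
The only $s$-element set disjoint from $S$ is $E\setminus S$, so inclusion--exclusion gives
\[
h(E\setminus S)=\sum_{J\subseteq S}(-1)^{|J|}\sum_{S'\supseteq J}h(S')=(-1)^sh(S).
\]

Next, let $D_1$ be the operator analogous to $D$ from $(s-1)$-element sets to $(s-2)$-element sets, with $D_1=0$ if $s=1$.
The matrices $DD^*$ and $D_1^*D_1$ have the same off-diagonal entries, namely $1$ for adjacent sets and $0$ otherwise.
Their diagonal entries are $s+1$ and $s-1$, respectively.
Hence all eigenvalues of $DD^*$ are at least $2$, and so are all nonzero eigenvalues of $D^*D$.

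Now write $f=h+h'$, where $h\in\ker D$ and $h'$ is orthogonal to $\ker D$.
By the assumption on $f$,
\[
0=\langle f,Cf\rangle=\|h\|^2+\langle h',Ch'\rangle,
\]
which implies $\|h\|\le\|h'\|$.
Therefore $\|Df\|^2=\|Dh'\|^2\ge2\|h'\|^2\ge\|f\|^2$.
\end{proof}

We apply Lemma~\ref{lem:gap} to $w$ multiplied by a cutoff that decays exponentially with the distance from $S_0$.
This device is borrowed from Agmon's decay estimates for eigenfunctions~\cite{Agmon}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d(S)=\dist_M(S_0,S)$ for feasible $S$, and let $d(S)=\infty$ for the other $s$-element sets.
Let $\ell=d(E\setminus S_0)$, which may be infinite at this point.
Taking complements maps reconfiguration sequences to reconfiguration sequences, so the triangle inequality gives
\begin{equation}\label{eq:triangle}
d(S)+d(E\setminus S)\ge\ell\qquad\text{for all } S.
\end{equation}
Fix a real number $\lambda$ with $0\le\lambda\le\ell/2$, and let $\theta=1-\frac1{2s}$.
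With the convention $\theta^\infty=0$, define
\[
\psi(t)=\max\{\theta^t-\theta^\lambda,\,0\},\qquad
f(S)=\psi(d(S))\,w(S),\qquad
g(S)=\theta^{d(S)}w(S).
\]
If $f(S)\ne0$, then $d(S)<\lambda$.
By~\eqref{eq:triangle}, $f$ satisfies the assumption of Lemma~\ref{lem:gap}, and hence
\begin{equation}\label{eq:low}
\|f\|\le\|Df\|.
\end{equation}

We next bound $\|Df\|$ from above.
Let $Z$ be an $(s-1)$-element set.
If $d$ is infinite on all $s$-element supersets of $Z$, then $(Df)(Z)=0$.
Otherwise, let $t$ be the minimum of $d$ on these supersets.
The feasible supersets of $Z$ are pairwise adjacent, so $d$ takes only the values $t$ and $t+1$ on them.
Subtracting $\psi(t+1)(Dw)(Z)$, which is zero by Lemma~\ref{lem:GP}, we obtain
\[
(Df)(Z)=\bigl(\psi(t)-\psi(t+1)\bigr)\sum_{S\supseteq Z,\ d(S)=t}w(S).
\]
Here $0\le\psi(t)-\psi(t+1)\le(1-\theta)\theta^t$.
If the sum runs over all $s+1$ supersets of $Z$, then it is zero.
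Otherwise it has at most $s$ terms.
In every case, the Cauchy--Schwarz inequality gives
\[
|(Df)(Z)|^2\le(1-\theta)^2\,s\sum_{S\supseteq Z}|g(S)|^2.
\]
Each $S$ contains exactly $s$ sets $Z$.
Summing over $Z$ therefore yields
\begin{equation}\label{eq:up}
\|Df\|\le(1-\theta)\,s\,\|g\|=\tfrac12\|g\|.
\end{equation}

We have $|g(S)-f(S)|\le\theta^\lambda|w(S)|$ for all $S$.
Together with~\eqref{eq:low} and~\eqref{eq:up}, this gives
\[
\|g\|\le\|f\|+\theta^\lambda\|w\|\le\tfrac12\|g\|+\theta^\lambda\|w\|.
\]
Since $g(S_0)=w(S_0)$ and $\theta\le e^{-1/(2s)}$, it follows that
\[
|w(S_0)|\le\|g\|\le2e^{-\lambda/(2s)}\|w\|.
\]
On the other hand, $|w(S)|\le\kappa(A)^2|w(S_0)|$ for each of the at most $4^s$ sets $S$, so $\|w\|\le2^s\kappa(A)^2|w(S_0)|$.
As $w(S_0)\ne0$, we conclude that
\[
\lambda\le2s\ln\bigl(2^{s+1}\kappa(A)^2\bigr).
\]
This holds for every real $\lambda$ with $0\le\lambda\le\ell/2$.
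Hence $\ell$ is finite, and
\[
\ell\le(4\ln2)\,s(s+1)+8s\ln\kappa(A)\le3s(s+1)+8s\ln\kappa(A).\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that reachability between basis pairs of a binary matroid is PSPACE-complete and may take exponentially many steps, whereas a pair of bases of a rational matrix can be reversed in polynomially many steps.
Several questions remain open.

First, Lemma~\ref{lem:switch} relies on characteristic two.
We do not know whether White's conjecture for pairs holds for matroids representable over $\C$.

Second, the switches prevent neither reversal nor, as far as we know, reconfiguration with more bases.
Reversing a pair leaves the set of open switches unchanged, so Lemma~\ref{lem:sound} gives no obstruction to Gabow's conjecture.
For three or more bases we have no analogue of Lemma~\ref{lem:switch}, and it would be interesting to know whether such compatible sequences are always connected.

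Finally, the proof of Theorem~\ref{thm:upper} gives no efficient way to find the sequence, and its bound depends on the representation.
We leave open whether the sequence can be found in polynomial time and whether the term $\ln\kappa(A)$ can be removed.

\end{document}
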